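\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\Pen}{\mathcal P}
\newcommand{\gs}{\mathfrak g}
\newcommand{\Xb}{\overline X}
\newcommand{\Yb}{\overline Y}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\claim}[2]{\par\smallskip\noindent\textbf{Claim #1.} \textit{#2}\par\noindent}
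\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Maps of Degree Three from Abelian Surfaces]{The Rational Maps of
Degree Three from an Abelian Surface of Picard Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the rational maps of degree three from a complex abelian
surface of Picard rank one to the projective plane. Up to translations
and Cremona transformations there are exactly $80$, $41$, $8$ and $2$ of
them for polarizations of type $(1,1)$, $(1,2)$, $(1,3)$ and $(1,6)$
respectively. We use this to decide, over any field of characteristic
zero, which abelian surfaces of geometric Picard rank one have degree of
irrationality three.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a complex abelian surface with $\NS(A)=\Z\ell$, where $\ell$
is a polarization of type $(1,d)$. The least degree of a dominant
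rational map $A\dashrightarrow\PP^2$ is the degree of irrationality
$\irr(A)$. It is at least $3$ by \cite{AP} and at most $4$ by
\cite{Chen}. Up to Cremona transformations, a map of degree three is the
same thing as a subfield $F=\C(f,g)$ of index three in $\C(A)$. We call
such an $F$ a \emph{cubic subfield}, and we call its orbit under
translations its \emph{class}.

It is now known when cubic subfields exist. Martin \cite{Martin} showed
that $d$ must divide $6$. Examples were found by Tokunaga and Yoshihara
\cite{TY} for $d=2$, by Moretti \cite{Moretti} for $d=6$, and by Huang,
Jiang and Yang \cite{HJY} for $d=1$ and $d=3$. The last paper computes
the degree of irrationality of every complex abelian surface. This leaves
the problem of finding \emph{all} the maps of minimal degree. For very
general hypersurfaces of large degree that problem is solved in
\cite{BDELU}. Moretti solves it within the primitive linear system of a
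K3 surface of small genus, and proposes the system $|3\Theta|$ on a
principally polarized surface as a further case.

Here we find all maps of degree three from $A$, with no restriction on
the linear system. There are exactly $80$, $41$, $8$ and $2$ classes for
$d=1$, $2$, $3$ and $6$ (Theorem \ref{t:main}). Each value of $d$ has one
basic construction, whose natural target is a del Pezzo surface of degree
six, a cubic scroll, a quadric and the plane respectively. Every other
cubic subfield is the quotient of a basic one on an isogenous surface by
a group of translations. Such quotients were used in \cite{HJY} to pass
from $d=1$ to $d=3$. Altogether there are eight families, and the
constructions quoted above account for four of them. Unlike \cite{HJY},
we say nothing about higher Picard rank.

The fibres of a map of degree three sweep out a rational surface in
$\Sym^3A$. Martin's argument computes the degree of this surface, and we
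show that the group law on $A$ also controls its canonical class. The two
identities leave eight numerical possibilities. For the quadric we apply
the Fourier--Mukai transform to the twisted ideal sheaves of the fibres.
They become line bundles on a single curve of geometric genus two in the
dual surface, and these curves are easy to count. For $d=1$ we determine
the pencils in $|2\Theta|$ whose generic member has a $g^1_3$ defined over
the base. The three del Pezzo surfaces of low degree are shown to have
triple covers which are \'etale in codimension one, and so they reduce to
the earlier cases.

A complete list allows us to work over a field $k$ which is not
algebraically closed. The study of the degree of irrationality $\irr_k$ of
abelian surfaces in that setting is suggested in \cite{LVZ}. In
characteristic zero and geometric Picard rank one we determine exactly
when it is $3$ (Theorem \ref{t:field}). In particular, the Jacobian of a
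curve of genus two with geometric Picard rank one has $\irr_k=3$ if it
admits a $k$-isogeny of degree three, and $\irr_k=4$ if it does not.

The Galois closures of the maps of \cite{TY} are studied in \cite{BPS}.
For a survey of measures of irrationality see \cite{CM}.

\section*{Notation}
\begin{tabbing}
$\Xb\to\Yb$, $X\to Y$\qquad\= the finite and smooth models of $F\subset\C(A)$\\
$L$\> a line bundle with $c_1(L)=\ell$, so that $\ell^2=2d$\\
$K(\ell)$\> the group of translations preserving $L$\\
$\hat A$, $\hat\ell$\> the dual surface and the ample generator of $\NS(\hat A)$\\
$c$\> the sum in $A$ of the three points of a fibre\\
$T(F)$\> the group of translations preserving $F$\\
$\FF_e$\> the Hirzebruch surface of index $e$
\end{tabbing}
Base points include infinitely near ones. Isogenies $A'\to A$ are taken up
to isomorphism over $A$, and so correspond to sublattices of $\pi_1(A)$.

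\section{Invariants of a Cubic Subfield}

Because $\NS(A)=\Z\ell$, curves of class $\ell$ are integral and every
irreducible curve on $A$ has geometric genus at least $2$. Line bundles
with the same non-zero class are translates of each other. Any surface
isogenous to $A$ again has Picard rank one. The first lemma is well known.

\begin{lemma}\label{l:three}
The general fibres of a dominant rational map $A\dashrightarrow\PP^2$ all
have the same sum $c$, and the degree of the map is at least $3$.
\end{lemma}
\begin{proof}
The sum is a rational map $\PP^2\dashrightarrow A$ and so is constant. In
degree $2$ the covering involution would be $a\mapsto c-a$. Hence in
degree $1$ or $2$ the holomorphic $2$-form of $A$ would descend to
$\PP^2$.
\end{proof}

Fix a cubic subfield $F$. Let $\Yb$ be the normalization of the closure in
$\Sym^3A$ of the set of general fibres, so that $\C(\Yb)=F$. Let $\Xb$ be
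the normalization of $\Yb$ in $\C(A)$. It is the normalization of a
component of the incidence variety in $\Yb\times A$, and so it has a
birational morphism to $A$. Let $Y$ be the minimal resolution of $\Yb$.
Choose a resolution $X$ of $\Xb$ which maps to $Y$, and write
\[\pi:X\to A,\qquad \varphi:X\to Y.\]
Any curve contracted by $\varphi$ is contracted by $\pi$. The map $\pi$ is
a composite of blow-ups. We write $E_i$ for the total transforms of their
exceptional curves, so that $E_i\cdot E_j=-\delta_{ij}$ and
$K_X=\sum E_i$. We write $\ell$ for $\pi^*\ell$.

As $\Pic Y$ is unimodular there is a unique $M\in\Pic Y$ such that
\[\pi_*\varphi^*\Gamma=(M\cdot\Gamma)\,\ell\quad\text{for all }
\Gamma\in\Pic Y.\]
Equivalently $\varphi_*\ell=2dM$. This is the pull-back of the ample class
on $\Sym^3A$ induced by $\ell$. So $M$ is nef and big, and vanishes
precisely on the curves contracted in $\Yb$. In particular it is positive
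on every $(-1)$-curve. If $f\in F$ defines a pencil of class $m\ell$ on
$A$ then it defines a pencil on $Y$ whose class $\Gamma$ satisfies
\begin{equation}\label{e:pencil}
M\cdot\Gamma=m,\qquad 0\leq\Gamma^2\leq m^2/M^2,
\end{equation}
by the Hodge index theorem. Now put
\[r=-K_Y\cdot M,\qquad \varphi^*M=(M^2)\,\ell-\sum\mu_iE_i.\]
The $\mu_i$ are non-negative because $M$ is nef. The first identity below
is Martin's obstruction \cite{Martin}.

\begin{prop}\label{p:num}
We have
\[M^2=6/d,\qquad\sum\mu_i^2=54/d,\qquad\sum\mu_i=3r.\]
The ramification divisor $R=K_X-\varphi^*K_Y$ satisfies
$R\cdot\varphi^*M=6r$.
\end{prop}
\begin{proof}
Let $W\subset A\times A$ be the closure of the set of pairs of distinct
points of a general fibre, and let $\Delta$ be the diagonal. The
two-dimensional components of $X\times_YX$ which do not dominate $Y$ are
contracted by $\pi\times\pi$. So $\Delta+W$ acts on $H^*(A,\Q)$ as
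$\pi_*\varphi^*\varphi_*\pi^*$. This is $3$ on $H^0$ and $H^4$ and zero in
odd degrees. On $H^2$ it has image $\Q\ell$ and trace $2dM^2$. By the
Lefschetz formula, the intersection number of $\Delta+W$ with the graph of
$-1$ is $6+2dM^2$. That graph is a fibre of the addition map. Addition has
degree $16$ on $\Delta$. It has degree $2$ on $W$, since $c-a-b$ is the
third point of the fibre through $a$ and $b$. Hence $dM^2=6$. The second
identity now follows from $(\varphi^*M)^2=3M^2$.

Let $R'$ be a component of $R$ not contracted by $\varphi$. For general
$x\in R'$, with $a=\pi(x)$, the fibre through $x$ is the cycle
$2[a]+[c-2a]$. So $R'\to\Sym^3A$ lifts to $A^3$ as $(a,a,c-2a)$, and
\[2d\,\varphi^*M\cdot R'=(1+1+4)\,\ell\cdot R'.\]
For a contracted component both sides are zero. Since
$\ell\cdot R=-\varphi_*\ell\cdot K_Y=2dr$, we get $\varphi^*M\cdot R=6r$.
Then $\sum\mu_i=K_X\cdot\varphi^*M=-3r+6r$.
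\end{proof}

\section{Listing the Possible Targets}

A convenient invariant of $F$ is $\kappa=r^2/M^2$. We write $S_n$ for any
weak del Pezzo surface of degree $n$.

\begin{prop}\label{p:list}
The invariants of a cubic subfield form a column of the following table.
\[\begin{array}{c|cc|cc|cc|cc}
d&6&6&3&3&2&2&1&1\\
r&3&1&4&2&5&3&6&4\\
\kappa&9&1&8&2&25/3&3&6&8/3\\
Y&\PP^2&S_1&\FF_0,\FF_2&S_2&\FF_1,\FF_3&S_3&S_6&\text{conic bundle}
\end{array}\]
On $\PP^2$ the class $M$ is a line, on $\FF_e$ it has degree $1$ on the
ruling, and on $S_n$ it is $-K_Y$. In the last case it has degree $2$ on
the conics.
\end{prop}
\begin{proof}
From $\sum\mu_i^2\leq(\sum\mu_i)^2$ we get $r^2\geq M^2$. Also $r>0$, and
$r\equiv M^2\pmod 2$ by adjunction.

Suppose $K_Y+M$ is not nef. Then it is negative on a $K_Y$-negative
extremal ray, which cannot be spanned by a $(-1)$-curve. So either
$Y=\PP^2$, and $M$ is a line because $M^2$ divides $6$, or $Y=\FF_e$ and
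$M$ has degree $1$ on the ruling. In the second case $r=M^2+2$,
$e\leq M^2$ and $e\equiv M^2\pmod2$. Here $d\neq1$ because the ruling
gives a pencil of class $\ell$. Also $d\neq6$, since otherwise $M$ would
vanish on the $(-1)$-curve of $\FF_1$.

Suppose $\Gamma=K_Y+M$ is nef. Then $r\leq M^2$, and equality forces
$\Gamma=0$ by the Hodge index theorem. Otherwise $r\leq M^2-2$, which
leaves only $M^2=6$ and $r=4$. Then $\Gamma\cdot M=2$, so $\Gamma^2=0$ and
$K_Y\cdot\Gamma=-2$. Thus $|\Gamma|$ is a base point free pencil of
rational curves.
\end{proof}

Note that $\kappa$ determines the column. The columns are linked by
isogenies.

\begin{lemma}\label{l:quot}
We have $T(F)\subset A[3]$. Let $G$ be a subgroup of $T(F)$.
\begin{enumerate}
\item $F^G$ is a cubic subfield of $\C(A/G)$ with model $\Yb/G$, and
$\kappa(F^G)=\kappa(F)/|G|$.
\item If $\kappa(F)\in\{6,8,9\}$ then the class of $F^G$ determines the
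isogeny $A\to A/G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Translation by $\tau$ changes $c$ by $3\tau$, so $T(F)\subset A[3]$. For
$0\neq\tau\in T(F)$, a cycle of sum $c$ fixed by $\tau$ is an orbit
$\{a,a+\tau,a+2\tau\}$ with $3a=c$. There are finitely many of these, so
$G$ acts freely on $\Yb$ away from a finite set. Hence $F^G$ has index $3$
in $\C(A)^G$, and it is rational by Castelnuovo's theorem. The map
$\Yb/G\to\Sym^3(A/G)$ is finite and birational onto the surface of fibres,
so $\Yb/G$ is the model. Its canonical class pulls back to $K_{\Yb}$ and
its polarization pulls back to a multiple of $M$. This gives the formula
for $\kappa$.

In (2), $\Yb$ is a del Pezzo surface of degree at least $6$ with Du Val
singularities. A non-trivial connected finite \'etale cover of its smooth
locus would give such a surface of degree at least $12$, and there is
none. So, away from finite sets, $\Yb\to\Yb/G$ is the maximal connected
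finite \'etale cover of the smooth locus of $\Yb/G$. Its pull-back to
$A/G$ is $A$.
\end{proof}

Comparing with the table, we see that $|T(F)|\leq9$, with equality only if
$\kappa=9$. Moreover
\begin{equation}\label{e:stab}
\text{if $d=1$ or $3$ and $T(F)\neq0$, then $|T(F)|=3$ and
$\kappa=6$ or $8$ respectively.}
\end{equation}

\begin{thm}\label{t:main}
The classes of cubic subfields of $\C(A)$ are as follows.
\begin{enumerate}
\item For $d=1$ there are $80$. For each subgroup $G\subset A$ of order
$3$ there is one with $\kappa=6$ and $T(F)=G$. For each isogeny $A'\to A$
of degree $3$ there is one with $\kappa=8/3$, which is the quotient of a
subfield with $\kappa=8$ on $A'$.
\item For $d=2$ there are $41$. One has $\kappa=25/3$. For each isogeny
$A'\to A$ of degree $3$ there is one with $\kappa=3$, which is the
quotient of a subfield with $\kappa=9$ on $A'$.
\item For $d=3$ there are $8$. For each subgroup $G\subset K(\ell)$ of
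order $3$ there is one with $\kappa=8$ and $T(F)=G$. For each isogeny
$A'\to A$ of degree $3$ with $A'$ principally polarized there is one with
$\kappa=2$, which is the quotient of a subfield with $\kappa=6$ on $A'$.
\item For $d=6$ there are $2$. One has $\kappa=9$. The other has
$\kappa=1$ and is the quotient of a subfield with $\kappa=9$ by a group of
order $9$.
\end{enumerate}
For other values of $d$ there are none.
\end{thm}

For the counts, recall that $(\Z/3)^4$ has $40$ lines and $40$
hyperplanes. If $d=3$ then the alternating form $\ell$ has radical
$K(\ell)\cong(\Z/3)^2$ modulo $3$. A sublattice of index $3$ is
principally polarized exactly when $\ell$ is divisible by $3$ on it, that
is, when its hyperplane contains the radical. There are $4$ of these.

The proof occupies the next three sections.

\section{The Plane, the Scroll and the Quadric}

The construction in the next proposition, and the passage between nets and
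bundles in its proof, are due to Moretti \cite{Moretti}.

\begin{prop}\label{p:six}
If $d=6$ there is exactly one class with $\kappa=9$. It has
$T(F)=K(\ell)[3]$.
\end{prop}
\begin{proof}
Consider $\mu$-stable bundles $\E$ of rank $2$ with $c_1=\ell$ and
$c_2=3$. These are the simple semi-homogeneous bundles of slope $\ell/2$.
By \cite{Muk78} they exist, they have $h^0=\chi=3$, and any two differ by
a twist in $\Pic^0A$. As $\det\E$ is ample the translates of $\E$ form a
complete two-dimensional family, so any two are also translates.

Let $V=H^0(\E)$. By stability every non-zero section vanishes on a scheme
of length $3$, and $V$ generates a subsheaf of rank $2$. The kernel of
$V\otimes\OO\to\E$ therefore defines a rational map
$A\dashrightarrow\PP(V)$ whose fibre over $[s]$ lies in the zero scheme of
$s$. It is dominant of degree $3$ by Lemma \ref{l:three}.

Write $t_x^*\E\cong\E\otimes P_x$ with $P_x\in\Pic^0A$. Then
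$x\mapsto P_x$ is a homomorphism to $\Pic^0A$ modulo the stabilizer of
$\E$. If $x\in K(\ell)$ then taking determinants gives $P_x^2\cong\OO$. So
$K(\ell)[3]$, which has order $9$, preserves $\E$ and hence $F$. It
follows that $\kappa=9$ and $T(F)=K(\ell)[3]$.

Conversely let $\kappa=9$. Then $F$ is given by a net
$V^*\subset H^0(L)$ for some $L$. Since $\sum\mu_i=\sum\mu_i^2=9$, the
general member is smooth and the base scheme has length $9$. Let $\E$ be
the dual of the kernel of $V^*\otimes\OO\to L$. It has $c_1=\ell$ and
$c_2=12-9$, it is generically generated by $V$, and it has no non-zero map
to $\OO$. A generically generated torsion-free quotient of rank $1$ and
degree at most $0$ would be $\OO$. So $\E$ is stable and $F$ is the
subfield constructed above.
\end{proof}

The next construction is that of \cite{TY}.

\begin{prop}\label{p:two}
If $d=2$ there is exactly one class with $\kappa=25/3$.
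\end{prop}
\begin{proof}
The base scheme of the pencil $|L|$ has length $4$ and so is a single
$K(\ell)$-orbit. The generic member $C$ is a smooth curve of genus $3$
over $\C(t)$. Its rational points are the four base points, because $A$
contains no rational curves. It is not hyperelliptic, by Lemma
\ref{l:three}. So its maps of degree $3$ to $\PP^1$ are given by the
series $|K_C-p|$ with $p$ a base point. The resulting cubic subfields are
translates of each other. They cannot have $\kappa=3$, for then
\eqref{e:pencil} would give a class on $S_3$ with $\Gamma^2=0$ and
$K_Y\cdot\Gamma=-1$, contrary to adjunction. Conversely, if $\kappa=25/3$
then the ruling of $Y$ pulls back to a translate of $|L|$, so $F$ arises
in this way.
\end{proof}

For the quadric we use the Fourier--Mukai equivalence
$\Phi:D^b(A)\to D^b(\hat A)$ of \cite{Muk81}. It interchanges translations
and twists by $\Pic^0$. When $d=3$ it sends $L$ to a $\mu$-semistable
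bundle $\hat L$ of rank $3$ with $c_1=-\hat\ell$. The device of
transforming twisted ideal sheaves with $\chi=0$ into sheaves on curves
appears in \cite{Gul} and \cite[\S5.2]{MM}.

\begin{prop}\label{p:quadric}
If $d=3$ there are exactly four classes with $\kappa=8$, one with $T(F)=G$
for each subgroup $G\subset K(\ell)$ of order $3$.
\end{prop}
\begin{proof}
Given $G$, the bundle $L$ descends to a principal polarization on $A/G$.
So $H^0(L)$ contains $G$-eigenvectors $\theta_0$ and $\theta_1$ whose
divisors are the preimages of two distinct smooth theta divisors. These
meet in a cycle $b+b'$ on $A/G$. Let $f=\theta_1/\theta_0$.

Suppose $b\neq b'$. Let $g$ be the translate of $f$ by a lift $x$ of
$b'-b$. The two pencils are distinct, since otherwise $x\in K(\ell)$ and
$2(b'-b)=0$, which force $b=b'$. Their members are irreducible, so $f$ and
$g$ are algebraically independent. The pencils share a $G$-orbit of base
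points, so $(f,g)$ has degree at most $6-3$.

Suppose $b=b'$. Then the general members $C_t=\{f=t\}$ have a common
tangent direction along the orbit $O$ over $b$. Let $\partial$ be the
constant vector field in this direction and put $g=\partial f$. On $C_t$
we have $g=\partial(\theta_1-t\theta_0)/\theta_0$. The numerator is a
section of $L|_{C_t}$ vanishing on $O$ and the denominator has divisor
$2O$. So $g$ has degree at most $3$ on $C_t$. It is not constant there,
for otherwise the flow of $\partial$ would preserve the pencil, whereas
$K(\ell)$ is finite.

In both cases $F=\C(f,g)$ is a cubic subfield by Lemma \ref{l:three}, and
$f$ and $g$ are $G$-eigenfunctions. By \eqref{e:stab}, $\kappa=8$ and
$T(F)=G$. This gives four classes.

Now let $F$ be any cubic subfield with $\kappa=8$, and let
$Z=\{z_1,z_2,z_3\}$ be a general fibre.

\claim{1}{$\G_Z=\Phi(L\otimes\I_Z)[1]$ is a torsion-free sheaf of rank $1$
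on an integral curve $D_Z$ of class $\hat\ell$.}
It is the cone of a map $\hat L\to\bigoplus P_{z_i}$, where the
$P_{z_i}=\Phi(\OO_{z_i})$ are distinct line bundles of degree $0$. All
three components of this map are non-zero. A non-zero kernel would have
$c_1$ equal to a negative multiple of $\hat\ell$. The image would then
have rank at most $2$ and non-negative degree, and so would lie in the sum
of two of the $P_{z_i}$. Hence the map is injective, and its cokernel is
pure of dimension $1$ with $c_1=\hat\ell$.

\claim{2}{$D=D_Z$ does not depend on $Z$.}
A point $\alpha\in\hat A$ lies on $D_Z$ exactly when
$H^0(L\otimes\alpha\otimes\I_Z)\neq0$. Let $\Gamma\in|M|$ be general and
$C=\varphi^{-1}(\Gamma)$. Both curves are smooth. By Proposition
\ref{p:num} we have $\ell\cdot C=12$ and $R\cdot C=24$. So the rank $3$
bundle $\varphi_*(\pi^*(L\otimes\alpha)|_C)$ has degree $12-24/2=0$. The
evaluation map to it from $H^0(L\otimes\alpha)\otimes\OO_\Gamma$ is
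therefore singular everywhere or nowhere. Hence $D_Z$ is constant along
$\Gamma$, and two general points of $Y$ lie on such a curve.

\claim{3}{The normalization $\nu:\tilde D\to D$ has genus $2$, and the
$\G_Z$ form a dense subset of one fibre of $\nu^*:\Pic D\to\Pic\tilde D$.}
The curve $D$ has arithmetic genus $4$ and planar singularities, so its
compactified Jacobian is irreducible of dimension $4$ \cite{AIK}. As
$\Phi$ is an equivalence, the $\G_Z$ form a surface in it. The line bundle
$\N=\nu^*\G_Z/\text{torsion}$ is independent of the general fibre $Z$,
because $Y$ is rational. Since $\Pic^0D$ surjects onto $\Pic^0\tilde D$,
the twists of the $\G_Z$ by $\Pic^0D$ form a family of dimension at least
$2+g(\tilde D)\geq4$. So $g(\tilde D)=2$ and this family is dense. In
particular $\G_Z$ is invertible. The fibre of $\nu^*$ over $\N$ is
irreducible of dimension $2$, which proves the claim.

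\smallskip
Thus $(D,\N)$ determines $F$. Twisting the sheaves $L\otimes\I_Z$ by
$\Pic^0A$ translates $D$ and leaves $F$ unchanged. Translating them twists
$\N$ through the surjection $\Pic^0\hat A\to\Pic^0\tilde D$. The degree of
$\N$ is fixed by $\chi(\G_Z)$. So the class of $F$ depends only on $D$ up
to translation. Finally, $D$ is the image of a theta divisor under an
isogeny $J(\tilde D)\to\hat A$ of degree $D^2/2=3$. There are four
isogenies of degree $3$ from a principally polarized surface to $\hat A$,
and each source has a unique principal polarization. So there are at most
four classes.
\end{proof}

\section{The Principally Polarized Case}

In this section $d=1$ and $\Theta$ is a symmetric theta divisor. We use
the following classical facts (see \cite[Chapter 10]{BL}). All sections of
$\OO(2\Theta)$ are even, so a member of $|2\Theta|$ is singular at any
point of $A[2]$ which it contains. The system embeds $A/{\pm1}$ as a
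quartic with $16$ nodes. In particular a section vanishing at $0$ is
determined by its quadratic term. The members which are not integral have
the form $(\Theta+a)+(\Theta-a)$.

\begin{lemma}\label{l:centre}
Let $F=\C(f,g)$ be a cubic subfield, where $f$ defines a pencil $\Pen$ of
class $2\ell$. Let $C$ be the normalization of a general member and $\gs$
the series defined on it by $g$.
\begin{enumerate}
\item $\Pen$ has four simple base points and one double base point $o$,
which we call its centre. The curve $C$ is non-hyperelliptic of genus $4$.
\item The reflection $\iota:a\mapsto2o-a$ fixes $f$ and acts non-trivially
on $F$, and $c=3o$.
\item There are two points of $C$ over $o$. They are the fixed points of
$\iota$, and they lie in different members of $\gs$.
\end{enumerate}
\end{lemma}
\begin{proof}
Translate so that $\Pen\subset|2\Theta|$. The curve $C$ is irreducible
because $h^0(L)=1$, and $g$ has degree $3$ on it. The squares of the
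multiplicities of the base points add up to $8$.

If there are two double base points then, on the surface obtained by
blowing them up, every divisor has even degree on $C$. This is false for
the polar divisor of $g$. If all base points are simple then $C$ has genus
$5$ and $-1$ acts freely on it. Its $g^1_3$ is unique and so has an
invariant member. This is impossible for a divisor of odd degree. So there
is exactly one double base point, and (1) follows because a hyperelliptic
curve of genus $4$ has no map of degree $3$ to $\PP^1$.

By uniqueness $o\in A[2]$, so we may take $o=0$ and $\iota=-1$. The fixed
points of $\iota$ on $C$ lie over $o$, so there are at most two. By
Riemann--Hurwitz there are exactly two and $C/\iota$ has genus $2$. Hence
$\iota$ has determinant $1$ on $H^0(K_C)$. The invariant parts of
$\Sym^2H^0(K_C)$ and $H^0(2K_C)$ have dimensions $6$ and $5$. So the
equation of the quadric containing the canonical curve is invariant, and
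$\iota$ lies in its special orthogonal group when the quadric is smooth.
Thus $\iota$ preserves each $g^1_3$, and hence $F$.

As $3$ is odd, $\iota$ acts non-trivially on $\gs\cong\PP^1$, and so there
are two invariant members. They are disjoint and each contains a fixed
point, which proves (3). Their images in $A$ have the form
$[o]+[a]+[\iota a]$, so $c=3o$.
\end{proof}

For $\tau$ of order $3$ let $\Pen_\tau\subset|2\Theta|$ be the pencil of
curves through $0$ and $\tau$. Its members are singular at $0$ and also
pass through $-\tau=2\tau$. The members of the translate $\Pen_\tau+\tau$
are singular at $\tau$ and pass through $2\tau$ and $0$. The two pencils
lie in different linear systems and have irreducible general members. So
they define a dominant map to $\PP^1\times\PP^1$ of degree at most
\[8-(2+2+1)=3.\]
By Lemma \ref{l:three} we obtain a cubic subfield. By Lemma \ref{l:centre}
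it is preserved by the reflections in $0$ and $\tau$, and hence by
translation by $\tau$. So $\kappa=6$ and $T(F)=\langle\tau\rangle$ by
\eqref{e:stab}. This gives $40$ classes. (A $\tau$-equivariant map of
degree three is built in \cite{HJY} from a net of class $3\ell$, under a
mild condition on $\tau$. By the next proposition it lies in the same
class.)

Next let $A'\to A$ be an isogeny of degree $3$ with kernel $G$. The
pull-back $\ell'$ of $\ell$ has type $(1,3)$ and $G\subset K(\ell')$. So
Proposition \ref{p:quadric} and Lemma \ref{l:quot} give $40$ distinct
classes with $\kappa=8/3$. Part (1) of Theorem \ref{t:main} now follows
from an upper bound.

\begin{prop}\label{p:one}
If $d=1$ there are at most $80$ classes of cubic subfields.
\end{prop}
\begin{proof}
By Proposition \ref{p:list}, $Y$ has a base point free pencil $|\Gamma|$
of rational curves with $M\cdot\Gamma=2$. So $F=\C(f,g)$ as in Lemma
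\ref{l:centre}. Translate so that $\Pen$ has centre $0$. Then
$\Pen\subset|2\Theta|$. A non-hyperelliptic curve of genus $4$ has at most
two series $g^1_3$, and there are at most $40$ pencils $\Pen_\tau$. It is
therefore enough to prove that $\Pen=\Pen_\tau$ for some $\tau$.

Let $C_\eta$ be the generic fibre of $f:X\to\PP^1$. The residual series
$K_{C_\eta}-\gs$ also defines a cubic subfield containing $f$. By
\eqref{e:pencil}, $f$ again defines a base point free pencil of
$M$-degree $2$ on its smooth model. Our assertion concerns only $\Pen$, so
we are free to replace $F$ by this subfield.

Let $E_0$ be the class arising from the blow-up of $0$, and let $E_0'$ be
the strict transform of its exceptional curve. Define $\lambda$ on
$\NS(X)$ by
\[\lambda\Bigl(m\ell-\sum m_iE_i\Bigr)=m-m_0.\]

\claim{1}{$\lambda$ descends to $\Pic C_\eta$, and we may assume that
$\lambda(\gs)\geq1$ and $\kappa=6$.}
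We must check that $\lambda$ vanishes on components of fibres of $f$. The
tangent cone at $0$ varies in $\Pen$, so $E_0'$ is not such a component.
All other $\pi$-exceptional curves have $m=m_0=0$. An integral member of
$\Pen$ has $m=m_0=2$. In a member $(\Theta+a)+(\Theta-a)$ both components
pass through $0$, and so have $m=m_0=1$.

Now $\lambda(K_{C_\eta})=\lambda(K_X)=1$. Passing to the residual series
if necessary, we have $\lambda(\gs)\geq1$. As $\varphi^*M$ restricts to
$2\gs$, this means that $\mu_0=6-2\lambda(\gs)\leq4$. Write
$\varphi^*\Gamma=2\ell-\sum m_iE_i$, where $m_0=2$ and the other $m_i$ are
$0$ or $1$. From $\varphi^*M\cdot\varphi^*\Gamma=6$ we obtain
\[18=\sum m_i\mu_i\leq\mu_0+\sum\mu_i\leq4+3r.\]
So $r=6$.

\claim{2}{No $(-2)$-curve $\Sigma\subset Y$ has $\Sigma\cdot\Gamma=1$.}
Suppose there is one. As $M\cdot\Sigma=0$, the divisor
$\varphi^*\Sigma=\sum c_iE_i$ is $\pi$-exceptional, and $\sum c_i^2=6$. It
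cuts out a member $B$ of $\gs$ on a general fibre $C$. The multiplicity of
$E_0'$ in it is $c_0=\lambda(\gs)$, which is therefore $1$ or $2$.

Let $s,s'\in C$ correspond to the two smooth branches at $0$, where the
tangent of the branch $s$ varies with $C$. Then $s$ occurs in $B$ with
multiplicity $c_0$, so $B$ is $\iota$-invariant. By Lemma
\ref{l:centre}(3) it does not contain $s'$. Hence $B=s+p+\iota p$, where
$p$ and $\iota p$ lie over two distinct base points other than $0$.

Since $s'\notin E_0'$, the branch $s'$ has a fixed tangent, say $y=0$ in
linear coordinates $(x,y)$ at $0$. This branch is symmetric, so it has the
form $y=ax^3+O(x^5)$. That accounts for the two remaining simple base
points, and $a\neq0$ because there is no fifth. Therefore
\[K_C=K_X|_C=s+3s'+p+\iota p=B+3s'.\]
So $h^0(K_C-3s')=2$. Also $h^0(K_C-2s')=2$ because $C$ is not
hyperelliptic. But the holomorphic form $dy$ vanishes to order exactly $2$
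at $s'$, a contradiction.

\claim{3}{$Y$ has a second base point free pencil of conics.}
On $S_6$ there are exactly three classes $\Gamma_1=\Gamma$, $\Gamma_2$,
$\Gamma_3$ with $\Gamma_i^2=0$ and $K_Y\cdot\Gamma_i=-2$. They are
effective, and $\Gamma_i\cdot\Gamma_j=1$ for $i\neq j$. Each $\Gamma_i$ is
non-negative on $(-1)$-classes, and the only $(-2)$-classes on which it is
negative are the $\Gamma_i-\Gamma_j$. By Claim 2 neither
$\Gamma_2-\Gamma_1$ nor $\Gamma_3-\Gamma_1$ is a $(-2)$-curve. At most one
of $\pm(\Gamma_2-\Gamma_3)$ is effective. So one of $\Gamma_2$ and
$\Gamma_3$ is nef.

\smallskip
Let $\tau$ be the centre of the second pencil. Then $3\tau=c=0$. The two
pencils generate $F$, so $\tau=0$ would make $-1$ act trivially on $F$,
contrary to Lemma \ref{l:centre}(2). Hence $\tau$ has order $3$, and
$\tau\in T(F)$ because both reflections preserve $F$. So $\Pen$ and
$\Pen+\tau$ come from distinct conic classes on $Y$. Their general members
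meet in $3$ moving points, and so the common base points contribute $5$ to
the intersection. If $\tau$ were not a base point of $\Pen$ then neither
would $-\tau$ be. All common base points would then be simple for both
pencils and would contribute at most $4$. Thus $\Pen=\Pen_\tau$.
\end{proof}

\section{Del Pezzo Surfaces of Low Degree}

The columns still to be treated have $\kappa=r=M^2=n$ with
$n\in\{1,2,3\}$. Here $\Yb$ is a del Pezzo surface of degree $n$ with Du
Val singularities. If $\rho$ is its Picard number then $Y$ contains
$10-n-\rho$ curves of square $-2$.

\begin{prop}\label{p:sing}
The singularities of $\Yb$ are $4A_2$ if $n=1$, $3A_2$ or $A_5+A_2$ if
$n=2$, and $3A_2$ if $n=3$.
\end{prop}
\begin{proof}
We have $\sum\mu_i=3n$ and $\sum\mu_i^2=9n$. So the non-zero $\mu_i$ are
\[(3);\qquad(3,3)\text{ or }(4,1,1);\qquad(3,3,3)\text{ or }(4,3,1,1)\]
for $n=1,2,3$ respectively. Let $X_0$ be the blow-up of $A$ at the
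corresponding $N\leq4$ points. The class $\varphi^*M$ comes from $X_0$,
and $\Xb$ is obtained from $X_0$ by contracting the exceptional curves on
which it vanishes. These come from the points whose multiplicity is the
sum of the multiplicities of the points proximate to them. From the list,
$\Xb$ has at most one singular point. There is none if $n=1$, and it is of
type $A_1$ if $n=2$. If $n=3$ its resolution is a chain $(-2)$, $(-2,-2)$,
$(-3)$ or $(-3,-2)$, with local fundamental group of order $2$, $3$, $3$
or $5$.

Let $s$ be the number of curves contracted by $\Xb\to A$. Then $\Xb$ has
Picard number $s+1$. The class $\ell$ is not pulled back from $\Yb$, since
$\varphi^*\varphi_*\ell\neq3\ell$. So $\rho\leq s$.

\claim{1}{Every singular point of $\Yb$ has type $A_2$, with at most one
exception. An exception lies under the singular point of $\Xb$. Either that
point has type $A_1$ and the exception is $A_1$ or $A_5$, or its group has
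order $5$ and the exception is $A_4$.}
A singular point $y$ has a preimage $x$ of local degree $1$ or $3$. The
image of the local fundamental group of $x$ in that of $y$ has index
dividing this degree. If $x$ is smooth, the group of $y$ has order $3$.
Otherwise the further possible orders are $2$ or $6$, or $9$, or $5$ or
$15$, according as the group of $x$ has order $2$, $3$ or $5$. Subgroups
of $SL_2(\C)$ of these orders are cyclic. The last three orders require
$n=3$, where there are at most six $(-2)$-curves, so $A_8$ and $A_{14}$ do
not occur.

\smallskip
We now count $(-2)$-curves. If $n=1$ then $\rho=1$ and we have $4A_2$.

Let $n=2$. If there is no exception then $\rho\leq3$ is even and we have
$3A_2$. Otherwise $\rho\leq2$ is odd and we have $A_5+A_2$ or $A_1+3A_2$.
The latter is not a sublattice of $K_Y^\perp\cong E_7$, because $54/2$ is
not a square.

Let $n=3$. An $A_4$ point would give $s=2$ and $A_4+A_2$. This is not a
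sublattice of $K_Y^\perp\cong E_6$, because $15/3$ is not a square. An
$A_1$ or $A_5$ point gives $s\leq3$ and $\rho=2$. If there is no exception
then $\rho$ is $1$ or $3$. So we have to exclude $2A_2$, $A_5$ and
$A_1+2A_2$.

\claim{2}{In the case $2A_2$ the surface $\Xb$ is smooth.}
For the multiplicities $(3,3,3)$ this follows from $3=\rho\leq s$. The
multiplicities $(4,3,1,1)$ do not occur. Indeed, the orthogonal complement
of $2A_2$ in $E_6$ contains six roots. They are Cartier classes on $\Yb$,
and so pull back to six classes $\sum c_iE_i$ on $X_0$ with
\[c_1^2+c_2^2+c_3^2+c_4^2=6,\qquad 4c_1+3c_2+c_3+c_4=0.\]
But the only integer solutions are $\pm(0,1,-2,-1)$ and $\pm(0,1,-1,-2)$.

\claim{3}{None of the three cases occurs.}
In each of them the local fundamental groups of $\Xb$ inject into those of
$\Yb$, by Claim 2 and the proof of Claim 1. So $\Xb\to\Yb$ lifts to the
local uniformizing covers, and becomes a representable finite flat map of
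smooth orbifolds. Write the direct image of $\OO$ as $\OO\oplus\E^\vee$,
and put $\delta=c_1(\E)$ and $K=K_{\Yb}$. The triple cover formulae of
\cite[\S10]{Mir} are
\begin{align*}
K_{\Xb}^2&=3K^2+4K\cdot\delta+2\delta^2-3c_2(\E),\\
e(\Xb)&=3e(\Yb)+2K\cdot\delta+4\delta^2-9c_2(\E).
\end{align*}
They follow by adjunction from the embedding of the cover as a relative
cubic in $\PP(\E)$, so they hold here with $e$ the orbifold Euler number.
The branch divisor has class $2\delta$. Proposition \ref{p:num} gives
$K\cdot\delta=-9$, and then $\delta^2\leq27$ by the Hodge index theorem.
Hence
\[3K_{\Xb}^2-e(\Xb)=9K^2-3e(\Yb)+10K\cdot\delta+2\delta^2
\leq-9-3e(\Yb).\]
Contracting an $A_j$ chain lowers $e$ by $j+1-\frac1{j+1}$, and $e(Y)=9$.
So the right side is $-20$, $-37/2$ and $-31/2$ for $2A_2$, $A_5$ and
$A_1+2A_2$. The left side is $-4N\geq-16$ in the first case and
$-4N+3/2\geq-29/2$ in the other two. This is a contradiction.
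\end{proof}

\begin{prop}\label{p:lift}
If $\kappa(F)\in\{1,2,3\}$ then there are an isogeny $A'\to A$ with kernel
$G$ of order $3$ and a cubic subfield $F'\subset\C(A')$ with
$G\subset T(F')$ and $F=F'^G$.
\end{prop}
\begin{proof}
Let $Q\subset\Pic Y$ be the lattice spanned by the $(-2)$-curves, so that
$\Cl(\Yb)=\Pic Y/Q$. Suppose this group has no $3$-torsion. Since $\Pic Y$
is unimodular, the discriminant groups of $Q$ and $Q^\perp$ then have
isomorphic $3$-parts, and these can be generated by $\rho$ elements. In
the four cases of Proposition \ref{p:sing} they need $4$, $3$, $2$ and $3$
generators, while $\rho=1$, $2$, $1$ and $1$.

So $\Cl(\Yb)$ has an element of order $3$. It defines a connected cyclic
triple cover $\Yb'\to\Yb$, \'etale over the smooth locus. Then $\Yb'$ is a
Du Val del Pezzo surface and so is rational. The complement of a finite
subset of $A$ maps to the smooth locus of $\Yb$, and we pull the cover
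back to it. The result is connected, since otherwise $A$ would be
birational to $\Yb'$. It therefore extends to an isogeny $A'\to A$, and we
take $F'=\C(\Yb')$.
\end{proof}

We can now count, using $\kappa(F')=3\kappa(F)$.

Let $\kappa=3$. By Proposition \ref{p:six} the class of $F'$ is unique, so
the isogeny determines the class of $F$. Conversely, if $d=2$, then for
any isogeny $A'\to A$ of degree $3$ the pull-back $\ell'$ has type $(1,6)$
and the kernel lies in $K(\ell')[3]$. So all $40$ isogenies occur. They
give distinct classes by Lemma \ref{l:quot}(2).

Let $\kappa=2$. Then $A'$ is principally polarized, and by Section 4 it
has exactly one class with $T(F')=G$. So there is one class for each of
the four isogenies, and again they are distinct.

Let $\kappa=1$. Applying Proposition \ref{p:lift} twice gives an isogeny
$A''\to A$ of degree $9$ and a subfield $F''$ with $\kappa=9$. The map
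$\PP^2\to\Yb$ is \'etale away from a finite set, and so it is Galois.
Since $\C(A'')=F''\cdot\C(A)$, the kernel of the isogeny preserves $F''$,
and so equals $K(\ell'')[3]$. Write $\pi_1(A'')=H\oplus H'$ as a sum of
symplectic planes with forms of scale $1$ and $6$. Then
$\pi_1(A)=H\oplus\frac13H'$, and $\ell$ has scale $3$ and $2$ on the
summands. Therefore
\[\pi_1(A'')=\{v\in\pi_1(A):\ell(v,-)\equiv0\bmod3\}.\]
Conversely, for any $A$ with $d=6$ this formula defines a surface $A''$ of
type $(1,6)$ with $A=A''/K(\ell'')[3]$. So there is exactly one class.

With Sections 3 and 4, this proves Theorem \ref{t:main}.\qed

\section{Other Ground Fields}

Now let $A$ be an abelian surface over a field $k$ of characteristic zero,
with $\NS(A_{\bar k})=\Z\ell$ and $\ell^2=2d$. Let $\irr_k(A)$ be the
least degree of a dominant rational map $A\dashrightarrow\PP^2$ defined
over $k$.

Theorem \ref{t:main} holds over $\bar k$. Indeed, $A$ and any finite set
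of cubic subfields are defined over a countable algebraically closed
subfield $k_0$, which we may embed in $\C$. All our constructions can be
made over $k_0$. A translation carrying one of these subfields to another
is determined up to $A[3]$ by the sums $c$, and so is defined over $k_0$.
The labelling of the classes by subgroups and isogenies is compatible with
the Galois action.

\begin{thm}\label{t:field}
We have $\irr_k(A)=3$ if and only if either
\begin{enumerate}
\item $d=2$ or $6$, or
\item $d=1$ or $3$, and $A[3](\bar k)$ has a Galois-stable subgroup of
order $3$ or of index $3$.
\end{enumerate}
Otherwise $\irr_k(A)\geq4$, with equality if $d=1$.
\end{thm}
\begin{proof}
Isogenies $A'\to A_{\bar k}$ of degree $3$ correspond to subgroups of
index $3$ in $A[3]$, by taking the image of $A'[3]$. A map of degree three
over $k$ gives a Galois-stable class. So the conditions are necessary by
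Theorem \ref{t:main}.

Conversely, they provide a Galois-stable class with
$\kappa\in\{9,25/3,8,6,2\}$. This is clear for $d=2$ and $6$. For $d=1$
the Weil pairing turns a stable hyperplane into a stable line. For $d=3$,
either a stable line or a stable hyperplane gives a stable line in
$K(\ell)$ or a stable hyperplane containing $K(\ell)$.

The class is also preserved by $-1$, because its label is. Its members
with $c=0$ form a torsor under $A[3]/T(F)$, a group of odd order, and so
exactly one of them is preserved by $-1$. This member $F$ is
Galois-stable. It descends to a subfield of index three in $k(A)$, and the
models $\Yb$ and $Y$ descend with it. Since $0\in A(k)$, every smooth
projective model of this subfield has a $k$-point, by the Lang--Nishimura
lemma.

We must show that $Y$ is $k$-rational. A smooth projective geometrically
rational surface with a $k$-point and $K^2\geq5$ is $k$-rational
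\cite{Isk}. This deals with every case except $\kappa=2$. There $\Yb$ is a
double cover of $\PP^2_k$ branched along a quartic, whose singularities
are $3A_2$ or $A_5+A_2$ by Proposition \ref{p:sing}.

In the first case the quartic is irreducible with three non-collinear
cusps. The quadratic transformation centred at the cusps is defined over
$k$ and takes the quartic to a smooth conic. As the cusps have even
multiplicity, $Y$ is birational to a double plane branched along this
conic. That is a smooth quadric with a $k$-point, and so is $k$-rational.

In the second case the $\delta$-invariants add up to $4$, so the quartic
is reducible. It must be a cuspidal cubic together with its inflectional
tangent. In suitable affine coordinates over $k$ the double cover is
$w^2=ay^2+bx^3$ with $ab\neq0$. Its function field is $k(y/x,w/x)$.

Finally, if $d=1$ then the Kummer quartic is defined over $k$, as is the
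node at the origin. Projection from this node gives a map
$A\dashrightarrow\PP^2_k$ of degree $4$.
\end{proof}

For example, let $A$ be the Jacobian of a curve of genus two over $\Q$,
with geometric Picard rank one and with $A[3]$ an irreducible Galois
module. Then $\irr_\Q(A)=4$ although $\irr_\C(A)=3$. The degree of
irrationality drops to $3$ precisely over the fields of definition of the
$40$ subgroups of order three and their extensions.

\end{document}
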